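\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainthm}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coeff}{Coeff}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\Delm}{\Delta_{\mathsf{mult}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
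\newcommand{\vz}{\mathbf{z}}

\title{Algorithmizing the Multiplicity Schwartz-Zippel Lemma\\ with Fractional Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicity Schwartz-Zippel lemma bounds the total multiplicity with which a low-degree polynomial can vanish on a grid. Bhandari, Harsha, Kumar and Shankar made it algorithmic, by decoding multivariate multiplicity codes up to half their minimum distance on every product set and over every field. Their decoder searches through vectors of erasure thresholds and is analysed by an intricate matching argument. It runs in polynomial time when the multiplicity parameter $s$ is constant.

We give a short, self-contained proof of their theorem. Each grid point carries one rational number, which we read as a fractional multiplicity. In one variable, rounding these numbers at a common threshold reduces decoding to the Welch-Berlekamp algorithm. In several variables, a single inequality lets us remove the variables one at a time. The resulting decoder runs in time polynomial in the input size for all $s$, as those authors conjectured should be possible.
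\end{abstract}

\section{Introduction}

A non-zero univariate polynomial has no more roots, counted with multiplicity, than its degree. The Schwartz-Zippel lemma extends the count of distinct roots to several variables, and Dvir, Kopparty, Saraf and Sudan~\cite{DKSS} extended the count with multiplicities. They proved that if $P\in\F[x_1,\dots,x_m]$ is non-zero of degree at most $d$, and $T\subseteq\F$ has $n$ elements, then
\[
\sum_{\va\in T^m}\mult(P,\va)\le d\,n^{m-1}.
\]
This is the \emph{multiplicity Schwartz-Zippel lemma}. Our subject is its algorithmic form, in which $P$ must be recovered from corrupted values of $P$ and its derivatives.

\subsection{The coding theoretic context and main theorem}

The order-$s$ multiplicity code of Kopparty, Saraf and Yekhanin~\cite{KSY} encodes a polynomial of degree at most $d$ by listing, at each point of $T^m$, the terms of degree less than $s$ in its Taylor expansion. A codeword thus consists of
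\[
N:=n^m\binom{s+m-1}{m}
\]
field elements. By the lemma above, the code has relative distance at least $1-\frac{d}{sn}$. The decoding problem is to correct any fraction of errors below half this bound.

For $m=1$, see Welch and Berlekamp~\cite{WB} when $s=1$, and Nielsen~\cite{Nielsen} for general $s$. For $m>1$, Kopparty~\cite{Kopparty} handled algebraically structured sets such as subfields. Kim and Kopparty~\cite{KK} handled arbitrary $T$ when $s=1$. Bhandari, Harsha, Kumar and Sudan~\cite{BHKSudan} handled arbitrary $T$ for codes of constant relative distance, when $s$ is large and the characteristic is large or zero.

The general case is the main theorem of Bhandari, Harsha, Kumar and Shankar~\cite{BHKS}, whose decoder takes time $(sn)^{O(s+m)}\binom{s+m-1}{m}$. They conjectured that time polynomial in $N$ is achievable for all $s$. We know of no other proof of their theorem. We give a simpler one, which also yields the conjectured running time.

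\begin{mainthm}
Let $\F$ be any field, let $T\subseteq\F$ have size $n$, and let $s,m\ge1$ and $0\le d<sn$. Suppose that a received word differs from the encoding of $P\in\F_{\le d}[x_1,\dots,x_m]$ on less than a $\frac12\bigl(1-\frac{d}{sn}\bigr)$ fraction of $T^m$. Then $P$ can be found deterministically in time $N^2\cdot(msn)^{O(1)}$.
\end{mainthm}

Like~\cite{BHKS}, we prove a stronger statement in which errors are measured by a finer distance (Theorem~\ref{thm:main}). The proof uses only linear algebra and the univariate bound on roots. In particular, it does not assume the multiplicity Schwartz-Zippel lemma.

\subsection{Forney's GMD decoding with fractional multiplicities}

Forney's generalized minimum distance (GMD) decoder~\cite{Forney} erases all symbols whose confidence is below a threshold, and an averaging argument shows that some threshold works (see also~\cite{GRS}). For $s>1$, the analysis in~\cite{BHKS} replaces averaging by a matching argument based on a generalization of Hall's theorem. Kopparty, Kumar and Sha~\cite{KKS} later used the GMD analysis of~\cite{BHKS} to decode polynomial codes on simplex-like sets. We show that, for multiplicity codes, averaging over a single threshold suffices if confidence is measured in units of multiplicity.

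Much of our framework is borrowed. Recovering leading coefficients first, and passing confidences from lines to a grid of lower dimension, are ideas of Kim and Kopparty~\cite{KK}. The fine-grained distance, the separate decoding of each derivative along a line, and the use of a univariate decoder with varying multiplicities come from~\cite{BHKS}. The induction on variables mirrors the proof in~\cite{DKSS}. The new ingredients are the score of Definition~\ref{def:score}, the rounding of multiplicities in Theorem~\ref{thm:weighted}, and the inequality of Lemma~\ref{lem:elim}.

\subsection{Further discussion and open problems}

\begin{description}
\item[Faster algorithms.] Our decoder makes one pass over the received word for each monomial. Can these passes share enough work to give time near-linear in $N$?
\item[List-decoding.] The argument depends on there being at most one good candidate on each line. It says nothing about larger error rates, where the questions raised in~\cite{BHKS} remain.
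\end{description}

\subsection{Organization}

Section~\ref{sec:overview} is an informal overview, and Section~\ref{sec:prelims} has the definitions and the formal theorem. Sections~\ref{sec:wb} and~\ref{sec:weighted} treat one variable, with integer and fractional multiplicities respectively. Section~\ref{sec:multi} treats any number of variables.

\section{Overview of algorithm}\label{sec:overview}

\subsection{The earlier decoders}

Suppose that $P(x,y)$ has degree at most $k$ in $y$, and that we want the coefficient $L(x)$ of $y^k$. For $s=1$, Kim and Kopparty decode each line $x=a$. This gives a guess for $L(a)$, along with a confidence that decreases with the number of symbols corrected. GMD decoding of these guesses recovers $L$. They then subtract the encoding of $L(x)y^k$ and repeat.

For $s>1$, the decoder of~\cite{BHKS} decodes each derivative with respect to $x$ separately along the line. These derivatives lie in codes of different distances, so their confidences have no evident common scale. The decoder therefore uses a separate erasure threshold for each order of derivative, and tries all monotone vectors of thresholds. Most of the proof goes into showing that one of these vectors succeeds.

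\subsection{Confidence as a fractional multiplicity}

We attach to each received Taylor expansion a single number $w$, meaning that we rely on its first $w$ levels. Here $w$ need not be an integer. If the expansion is correct exactly in the degrees below $\mu$, then $\min\{w,\mu\}$ of these levels are usable and the rest are spoiled. The \emph{score} of the point is the usable amount minus the spoiled amount, namely $2\min\{w,\mu\}-w$. Initially $w=s$ everywhere, and the decoding promise says precisely that the average score exceeds $d/n$.

In one variable with integer weights, a score above $d/n$ is the usual condition for Welch-Berlekamp decoding. Since $\mu$ is an integer, the score is affine in $w$ between consecutive integers. Unbiased rounding of the weights therefore preserves the expected score, which takes care of fractional weights. In the language of~\cite{BHKS}, this amounts to trying only threshold vectors whose entries form an arithmetic progression with a fixed difference.

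\subsection{Eliminating the variables}

To remove a variable in which $P$ has degree at most $k$, we decode every derivative along every line in that direction. Each decoding reports the margin $\gamma\ge0$ by which its answer beats the decoding bound. A derivative of order $i$ permits us to rely on $i+\gamma$ levels, and the new weight of the line is the least of these numbers. We show that this step passes from $P$ to its leading coefficient and loses at most $k/n$ in score.

If $\vx^{\ve}$ is the leading monomial of $P$, then removing all $m$ variables loses at most $(e_1+\dots+e_m)/n\le d/n$. What remains is a single field element with positive score, and it must be the coefficient of $\vx^{\ve}$.

\section{Multiplicity codes and main result}\label{sec:prelims}

\subsection{Notation}

Throughout, we fix a field $\F$, a set $T\subseteq\F$ of size $n\ge1$, and an integer $s\ge1$.
\begin{itemize}
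\item For an exponent vector $\ve$, we write $\vx^{\ve}=\prod_j x_j^{e_j}$ and $|\ve|=\sum_j e_j$.
\item $\F_{\le k}[\vx]$ and $\F_{<k}[\vx]$ consist of the polynomials of total degree at most $k$ and less than $k$.
\item $\ord G$ is the least total degree of a monomial of $G$, with $\ord 0=\infty$. Thus $\mult(P,\va)=\ord P(\va+\vz)$.
\item We allow zero variables. Then $T^0$ is a single point, and polynomials are elements of $\F$.
\item Expectations over finite sets are uniform. Running times count field operations (including zero tests) and bit operations.
\end{itemize}

\subsection{Multiplicity code}

\begin{definition}
A \emph{word} on $T^m$ is a function $f\colon T^m\to\F_{<s}[z_1,\dots,z_m]$. The \emph{encoding} of $P\in\F[x_1,\dots,x_m]$ is the word
\[
\enc(P)(\va):=P(\va+\vz)\bmod\langle\vz\rangle^s,
\]
obtained by deleting the terms of degree at least $s$. Following~\cite{BHKS}, the \emph{multiplicity distance} between two words is
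\[
\Delm(f,g):=\sum_{\va\in T^m}\Bigl(s-\min\bigl\{s,\ \ord(f(\va)-g(\va))\bigr\}\Bigr).
\]
\end{definition}

\subsection{Weighted words and their scores}

For $w\in\Q$ and $\mu\in\Z_{\ge0}\cup\{\infty\}$, let
\[
\phi(w,\mu):=\min\{w,\ 2\mu-w\}=2\min\{w,\mu\}-w .
\]

\begin{definition}[score]\label{def:score}
A \emph{weighted word} on $T^m$ is a pair $(f,w)$, where $f$ is a word and $w\colon T^m\to\Q$ satisfies $w\le s$. Negative weights are allowed. The \emph{score} of a polynomial $P$ is
\[
S_{f,w}(P):=\E_{\va\in T^m}\phi\bigl(w(\va),\mu_f(P,\va)\bigr),
\qquad\text{where}\quad
\mu_f(P,\va):=\ord\bigl(f(\va)-P(\va+\vz)\bigr).
\]
\end{definition}

\begin{observation}\label{obs:score}
For every weighted word $(f,w)$ and all polynomials $P,Q$:
\begin{enumerate}
\item if $w\equiv s$, then $S_{f,w}(P)=s-2\Delm(f,\enc(P))/n^m$;
\item $S_{f-\enc(Q),\,w}(P-Q)=S_{f,w}(P)$.
\end{enumerate}
\end{observation}

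\begin{proof}
Since $w\le s$, the score depends on $\mu_f(P,\va)$ only through
\[
\min\{s,\mu_f(P,\va)\}=\min\bigl\{s,\ord(f(\va)-\enc(P)(\va))\bigr\}.
\]
The first item now follows from the formula for $\phi$, and the second from the linearity of $\enc$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $0\le d<sn$. For every word $f$ on $T^m$, there is at most one $P\in\F_{\le d}[\vx]$ with
\begin{equation}\label{eq:promise}
\Delm(f,\enc(P))<\frac{n^m}{2}\Bigl(s-\frac dn\Bigr).
\end{equation}
Algorithm~\ref{alg:main} returns this polynomial if it exists, and $\bot$ otherwise. It is deterministic and runs in time $N^2\cdot(msn)^{O(1)}$, where $N=n^m\binom{s+m-1}{m}$.
\end{theorem}

The multiplicity distance is at most $s$ times the Hamming distance, so this implies the result stated in the introduction.

To compare running times, set aside the trivial case $s=n=1$, in which $f$ is one field element and $P$ equals it. Otherwise $m\le N$ and $sn\le N\le(sn)^m$, and $m^{O(1)}=O((sn)^m)$. Our bound is therefore both $N^{O(1)}$ and $(sn)^{3m+O(1)}$. The bound in~\cite[Theorem~3.9]{BHKS}, for the same radius, is $(sn)^{3m+s+O(1)}\binom{m+s-1}{s}$.

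\section{Decoding univariate multiplicity codes with integer weights}\label{sec:wb}

We begin with the Welch-Berlekamp decoder~\cite{WB,GS}, allowing the multiplicity to vary from point to point as in~\cite[Section~4]{BHKS}. The argument is standard, and we include it for completeness.

\begin{algorithm}[ht]
\caption{Univariate Decoder for Integer Weights}\label{alg:wb}
\KwIn{a weighted word $(h,\rho)$ on $T$ with $\rho$ integer-valued; an integer $0\le k<sn$}
Replace each negative $\rho(b)$ by $0$\;
Set $M\gets\sum_{b\in T}\rho(b)$ and $D\gets\lfloor (M-k-1)/2\rfloor$\;
Solve the linear system $A(b+z)\equiv h(b)\,B(b+z) \pmod{z^{\rho(b)}}$, for all $b\in T$, for a non-zero pair $(A,B)\in\F_{\le D+k}[x]\times\F_{\le D}[x]$\;
\Return $A/B$ if such a pair was found, $B\neq0$ and $A/B\in\F_{\le k}[x]$, and $\bot$ otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:wb}
Algorithm~\ref{alg:wb} runs in time $(sn)^{O(1)}$. If $R\in\F_{\le k}[x]$ has $S_{h,\rho}(R)>k/n$, then it returns $R$.
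\end{lemma}

\begin{proof}
The linear system has size $O(sn)$, which gives the running time. For $\rho(b)<0$ we have $\phi(\rho(b),\mu)=\rho(b)<0=\phi(0,\mu)$. So the first step can only raise the score, and we may assume $\rho\ge0$.

Let $\nu_b=\min\{\rho(b),\mu_h(R,b)\}$ and $E=M-\sum_b\nu_b\geq 0$. The hypothesis says that $M-2E>k$. Hence
\[
E\le D\qquad\text{and}\qquad D+k<M-D\le M-E=\sum_b\nu_b .
\]
The polynomial $\Lambda=\prod_b(x-b)^{\rho(b)-\nu_b}$ has degree $E$, and $(R\Lambda,\Lambda)$ is a non-zero solution of the system. Now let $(A,B)$ be any non-zero solution. For each $b\in T$,
\[
(A-RB)(b+z)\equiv\bigl(h(b)-R(b+z)\bigr)B(b+z)\equiv0\pmod{z^{\nu_b}}.
\]
Thus $A-RB$ has degree at most $D+k$ and more than $D+k$ roots, counted with multiplicity. So $A=RB$, and $B\ne0$ because the pair is non-zero.
\end{proof}

\section{Weighted univariate multiplicity code decoder}\label{sec:weighted}

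\subsection{Scores of distinct polynomials}

\begin{lemma}\label{lem:two}
Let $(h,w)$ be a weighted word on $T$. If $Q,R\in\F_{\le k}[x]$ are distinct, then
\[
S_{h,w}(Q)+S_{h,w}(R)\le 2k/n .
\]
\end{lemma}

\begin{proof}
Fix $b\in T$, and let $\mu\le\mu'$ be the two numbers $\mu_h(Q,b)$ and $\mu_h(R,b)$ in increasing order. Both $Q(b+z)$ and $R(b+z)$ agree with $h(b)$ in all degrees below $\mu$, so $\mu\le\mult(Q-R,b)$. Hence
\[
\phi(w(b),\mu)+\phi(w(b),\mu')\le\bigl(2\mu-w(b)\bigr)+w(b)\le2\mult(Q-R,b).
\]
Average over $b$, using $\sum_b\mult(Q-R,b)\le k$.
\end{proof}

\subsection{Description and correctness of the decoder}

The decoder rounds all the weights at a common threshold. Along with its answer $R$, it reports a margin $\gamma$.

\begin{algorithm}[ht]
\caption{Weighted Univariate Decoder}\label{alg:weighted}
\KwIn{a weighted word $(h,w)$ on $T$; an integer $0\le k<sn$}
\For{$\theta\in\{0\}\cup\{w(b)-\lfloor w(b)\rfloor : b\in T\}$}{
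Set $\rho_\theta(b)\gets\lceil w(b)-\theta\rceil$ for all $b\in T$\;
Run Algorithm~\ref{alg:wb} on $(h,\rho_\theta)$ and $k$ to get $R$\;
\lIf{$R\ne\bot$ and $S_{h,w}(R)>k/n$}{\Return $(R,\ S_{h,w}(R)-k/n)$}
}
\Return $(0,0)$\;
\end{algorithm}

\begin{theorem}\label{thm:weighted}
Algorithm~\ref{alg:weighted} makes at most $n+1$ calls to Algorithm~\ref{alg:wb}. It returns $R\in\F_{\le k}[x]$ and $\gamma\in[0,s]$ such that, for every $Q\in\F_{\le k}[x]$,
\[
S_{h,w}(Q)-\frac kn\ \le\
\begin{cases}
\phantom{-}\gamma&\text{if }Q=R,\\
-\gamma&\text{if }Q\ne R.
\end{cases}
\]
\end{theorem}

\begin{proof}
Scores never exceed $s$, so $\gamma\in[0,s]$. If no polynomial in $\F_{\le k}[x]$ has score above $k/n$, then the output is $(0,0)$ and the claim holds.

Suppose instead that some $R\in\F_{\le k}[x]$ has score $k/n+\gamma$ with $\gamma>0$. By Lemma~\ref{lem:two}, every other $Q$ has score at most $k/n-\gamma$. So only $R$ can pass the test in the loop, and it remains to show that some iteration finds it.

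Choose $\theta$ uniformly from $[0,1)$. The integer $\rho_\theta(b)=\lceil w(b)-\theta\rceil\le s$ equals $\lfloor w(b)\rfloor+1$ if $\theta<w(b)-\lfloor w(b)\rfloor$, and equals $\lfloor w(b)\rfloor$ otherwise. Its mean is therefore $w(b)$. For $\mu\in\Z_{\ge0}\cup\{\infty\}$, the function $\phi(\cdot,\mu)$ is affine between consecutive integers, since its only possible corner is at $\mu$. It follows that
\[
\E_\theta\, S_{h,\rho_\theta}(R)=S_{h,w}(R)>k/n .
\]
So some $\theta\in[0,1)$ has $S_{h,\rho_\theta}(R)>k/n$. Among the thresholds tried by the loop, the largest one not exceeding $\theta$ gives the same function $\rho_\theta$. By Lemma~\ref{lem:wb}, that iteration finds $R$.
\end{proof}

\section{Multivariate multiplicity code decoder}\label{sec:multi}

\subsection{Eliminating one variable}

In this subsection we split the variables $z_1,\dots,z_m$ into $\vu=(z_1,\dots,z_{m-1})$ and $z=z_m$, and put $I=\{\vi\in\Z_{\ge0}^{m-1}:|\vi|<s\}$. When $m=1$, the set $I$ consists of the empty vector.

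\begin{algorithm}[ht]
\caption{Variable Elimination}\label{alg:elim}
\KwIn{a weighted word $(f,w)$ on $T^m$ with $m\ge1$; an integer $0\le k<sn$}
\KwOut{a weighted word $(g,v)$ on $T^{m-1}$}
\For{$\va\in T^{m-1}$}{
\For{$\vi\in I$}{
For $b\in T$, set $h_{\vi}(b)\gets\coeff_{\vu^{\vi}}(f(\va,b))\in\F_{<s}[z]$ and $w_{\vi}(b)\gets w(\va,b)-|\vi|$\;
Run Algorithm~\ref{alg:weighted} on $(h_{\vi},w_{\vi})$ and $k$ to get $(R_{\vi},\gamma_{\vi})$\;
}
Set $g(\va)\gets\sum_{\vi\in I}\coeff_{x^k}(R_{\vi})\,\vu^{\vi}$ and $v(\va)\gets\min_{\vi\in I}\,(|\vi|+\gamma_{\vi})$\;
}
\Return $(g,v)$\;
\end{algorithm}

Note that $0\le v(\va)\le\gamma_{\mathbf 0}\le s$, so the output is indeed a weighted word.

\begin{lemma}\label{lem:elim}
Let $P\in\F[x_1,\dots,x_m]$ have degree at most $k$ in $x_m$, and let $L\in\F[x_1,\dots,x_{m-1}]$ be the coefficient of $x_m^k$ in $P$. The output of Algorithm~\ref{alg:elim} satisfies
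\[
S_{g,v}(L)\ \ge\ S_{f,w}(P)-\frac kn .
\]
\end{lemma}

\begin{proof}
Fix $\va\in T^{m-1}$, and put
\[
\tau=\E_{b\in T}\phi\bigl(w(\va,b),\mu_f(P,(\va,b))\bigr)-\frac kn,
\qquad
\mu=\mu_g(L,\va).
\]
We show that $\tau\le\phi(v(\va),\mu)$. Averaging over $\va$ then proves the lemma.

Expand $P(\va+\vu,x)=\sum_{\vi}Q_{\vi}(x)\,\vu^{\vi}$, where $\vi$ runs over $\Z_{\ge0}^{m-1}$. Then $\deg Q_{\vi}\le k$ and
\begin{equation}\label{eq:L}
L(\va+\vu)=\sum_{\vi}\coeff_{x^k}(Q_{\vi})\,\vu^{\vi}.
\end{equation}
For $\vi\in I$, the coefficient of $\vu^{\vi}$ in $f(\va,b)-P(\va+\vu,b+z)$ is $h_{\vi}(b)-Q_{\vi}(b+z)$. Therefore
\[
\mu_f(P,(\va,b))\le|\vi|+\mu_{h_{\vi}}(Q_{\vi},b).
\]
The function $\phi$ is non-decreasing in its second argument, and adding $|\vi|$ to both arguments adds $|\vi|$ to its value. Combining this with Theorem~\ref{thm:weighted} gives, for every $\vi\in I$,
\begin{equation}\label{eq:key}
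\tau\ \le\ |\vi|+S_{h_{\vi},w_{\vi}}(Q_{\vi})-\frac kn\ \le\
\begin{cases}
|\vi|+\gamma_{\vi}&\text{always},\\
|\vi|-\gamma_{\vi}&\text{if }Q_{\vi}\ne R_{\vi}.
\end{cases}
\end{equation}

The first bound in~\eqref{eq:key} yields $\tau\le v(\va)$. If $\mu\ge s$, then $\phi(v(\va),\mu)=v(\va)$ and we are done. If $\mu<s$, then $g(\va)$ and~\eqref{eq:L} differ in the coefficient of $\vu^{\vi}$ for some $\vi\in I$ with $|\vi|=\mu$. For this $\vi$ we have $Q_{\vi}\ne R_{\vi}$, so the second bound yields
\[
\tau\le|\vi|-\gamma_{\vi}=2\mu-(|\vi|+\gamma_{\vi})\le2\mu-v(\va).
\]
Hence $\tau\le\min\{v(\va),\,2\mu-v(\va)\}=\phi(v(\va),\mu)$.
\end{proof}

\subsection{Multivariate decoder: description}

Order exponent vectors lexicographically, with the last coordinate most significant: $\ve'\prec\ve$ if $e'_j<e_j$ at the largest index $j$ where they differ. The decoder finds the coefficients of $P$ in decreasing order.

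\begin{algorithm}[ht]
\caption{Multivariate Decoder}\label{alg:main}
\KwIn{a word $f$ on $T^m$; an integer $0\le d<sn$}
Set $\widehat P\gets0$\;
\For{$\ve\in\Z_{\ge0}^m$ with $|\ve|\le d$, in decreasing order}{
Set $f_m\gets f-\enc(\widehat P)$, and let $w_m$ be the constant function $s$\;
\For{$j\gets m$ \textup{\textbf{down to}} $1$}{
Run Algorithm~\ref{alg:elim} on $(f_j,w_j)$ and $k=e_j$ to get $(f_{j-1},w_{j-1})$\;
}
Set $\widehat P\gets\widehat P+f_0\,\vx^{\ve}$, viewing the word $f_0$ on $T^0$ as an element of $\F$\;
}
\Return $\widehat P$ if $\Delm(f,\enc(\widehat P))<\frac{n^m}{2}(s-\frac dn)$, and $\bot$ otherwise\;
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Correctness.}
If no polynomial in $\F_{\le d}[\vx]$ satisfies~\eqref{eq:promise}, the final test returns $\bot$. So let $P$ be one that does. We show by induction that each iteration computes the corresponding coefficient of $P$. Since the algorithm depends only on $f$ and $d$, this also proves that $P$ is unique.

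Consider the iteration for $\ve$, and assume that the earlier ones were correct. Then every exponent occurring in $P_m:=P-\widehat P$ is $\preceq\ve$. By Observation~\ref{obs:score} and~\eqref{eq:promise},
\[
S_{f_m,w_m}(P_m)=s-\frac{2\Delm(f,\enc(P))}{n^m}>\frac dn .
\]
For $j=m,\dots,1$, let $P_{j-1}\in\F[x_1,\dots,x_{j-1}]$ be the coefficient of $x_j^{e_j}$ in $P_j$. By downward induction on $j$, every exponent occurring in $P_j$ is $\preceq(e_1,\dots,e_j)$. In particular, $P_j$ has degree at most $e_j$ in $x_j$. Lemma~\ref{lem:elim} thus applies at each of the $m$ steps, and gives
\[
S_{f_0,w_0}(P_0)\ \ge\ S_{f_m,w_m}(P_m)-\frac{e_m+\dots+e_1}{n}\ >\ \frac{d-|\ve|}{n}\ \ge\ 0 .
\]
Here $P_0\in\F$ is the coefficient of $\vx^{\ve}$ in $P$. If $f_0\neq P_0$, then $\ord(f_0-P_0)=0$, and the score would be $\min\{w_0,-w_0\}\le0$. Hence $f_0=P_0$, as required.

\paragraph{Running time.}
The outer loop has at most $N$ iterations. Indeed, an exponent $\ve$ with $|\ve|<sn$ can be written as $n\mathbf q+\mathbf r$ with $\mathbf r\in\{0,\dots,n-1\}^m$ and $|\mathbf q|<s$, and there are exactly $N$ such pairs $(\mathbf q,\mathbf r)$.

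Each iteration calls Algorithm~\ref{alg:elim} $m$ times, and each of those calls runs Algorithm~\ref{alg:weighted} at most $N$ times. The values of $w_j$ are multiples of $n^{-(m-j)}$ lying in $[0,s]$, because each elimination takes one average over $T$. All weights therefore have $O(m\log(2sn))$ bits, and one run of Algorithm~\ref{alg:weighted} takes time $(msn)^{O(1)}$. Updating $\enc(\widehat P)$ by the encoding of one monomial takes time $N\cdot(msn)^{O(1)}$, as does the final test. The total is $N^2\cdot(msn)^{O(1)}$.\qed

\begin{remark}
The proof applies unchanged to a grid $T_1\times\dots\times T_m$ with all $|T_j|=n$, using $T_j$ when $x_j$ is eliminated. It also applies to weighted inputs. If $w_m$ is initialized to an arbitrary weight function $w\le s$, the loop recovers any $P\in\F_{\le d}[\vx]$ with $S_{f,w}(P)>d/n$. This provides a weighted multivariate decoder, whose absence is noted in~\cite{BHKS}.
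\end{remark}

\begin{remark}
The multiplicity Schwartz-Zippel lemma follows from the weighted version. Given a non-zero $P\in\F_{\le d}[\vx]$, take $s=d+1$, $f=0$ and $w(\va)=\mult(P,\va)$. Both $P$ and the zero polynomial have score $\E_{\va}\mult(P,\va)$. The loop cannot recover both, so this average is at most $d/n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHKS}
S.~Bhandari, P.~Harsha, M.~Kumar and A.~Shankar.
Algorithmizing the multiplicity Schwartz-Zippel lemma.
\emph{TheoretiCS} 4, Article 29, 2025. Preliminary version in SODA 2023. arXiv:2111.11072.

\bibitem{BHKSudan}
S.~Bhandari, P.~Harsha, M.~Kumar and M.~Sudan.
Decoding multivariate multiplicity codes on product sets.
In \emph{Proc.\ STOC}, 2021. ECCC TR20-179.

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan.
Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
\emph{SIAM J. Comput.} 42(6), 2013.

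\bibitem{Forney}
G.~D.~Forney, Jr.
Generalized minimum distance decoding.
\emph{IEEE Trans. Inform. Theory} 12(2), 1966.

\bibitem{GS}
P.~Gemmell and M.~Sudan.
Highly resilient correctors for polynomials.
\emph{Inform. Process. Lett.} 43(4), 1992.

\bibitem{GRS}
V.~Guruswami, A.~Rudra and M.~Sudan.
\emph{Essential Coding Theory}. Book draft.

\bibitem{KK}
J.~Y.~Kim and S.~Kopparty.
Decoding Reed-Muller codes over product sets.
\emph{Theory of Computing} 13(21), 2017. arXiv:1511.07488.

\bibitem{Kopparty}
S.~Kopparty.
List-decoding multiplicity codes.
\emph{Theory of Computing} 11(5), 2015.

\bibitem{KKS}
S.~Kopparty, M.~Kumar and H.~Sha.
High rate multivariate polynomial evaluation codes.
arXiv:2410.13470, 2024.

\bibitem{KSY}
S.~Kopparty, S.~Saraf and S.~Yekhanin.
High-rate codes with sublinear-time decoding.
\emph{J. ACM} 61(5), 2014.

\bibitem{Nielsen}
R.~R.~Nielsen.
\emph{List Decoding of Linear Block Codes}.
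PhD thesis, Technical University of Denmark, 2001.

\bibitem{WB}
L.~R.~Welch and E.~R.~Berlekamp.
Error correction for algebraic block codes.
US Patent 4,633,470, 1986.

\end{thebibliography}

\end{document}
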